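# Random elements are hyperbolic in all small trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be any finitely generated group containing $\mathbb F_2$. We show that a random element of $G$ is hyperbolic simultaneously in all non-trivial actions of $G$ on $\mathbb R$-trees with small arc stabilizers. This follows from a law of large numbers for translation lengths which is uniform over all such actions. The same law holds uniformly over all discrete faithful actions of $G$ on a real hyperbolic space of given dimension.

## 1 Introduction

A long random closed curve on a closed hyperbolic surface crosses every simple closed geodesic. In other words, it defines an element of the fundamental group which is hyperbolic in every cyclic splitting. Guirardel and Levitt [GL19] suggested that this is a general feature of groups. Their *non-splitting principle* may be phrased as follows:

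*An element of $G$ which is complicated enough should be hyperbolic in all splittings of $G$.*

Some restrictions are unavoidable. Every element of $\mathbb Z^2$ is killed by an epimorphism to $\mathbb Z$, so the principle fails for $\mathbb Z^2$. For the same reason, every element of $\mathbb F_2\times\mathbb Z^2$ is elliptic in a splitting over $\mathbb F_2\times \mathbb Z$. Call a group *small* if it does not contain $\mathbb F_2$. In the first example $G$ is small, and in the second the edge groups are not. We prove that there is no other obstruction.

**Theorem 1.1** (Corollary 5.4). *Let $G$ be a finitely generated group which is not small, and let $w_n$ be given by a random walk on $G$. With probability going to 1 as $n\to\infty$, the element $w_n$ is hyperbolic in every non-trivial action of $G$ on an $\mathbb R$-tree with small arc stabilizers. In particular, $G$ does not split over a small group relative to $w_n$.*

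*More generally, a random subgroup of $G$ acts freely on all these trees.*

Random walks are finitely supported, and a random subgroup is generated by a fixed number of independent walks (see Section 2). The point of the theorem is the order of the quantifiers. For a single tree the result is well known [MT18], but here the tree may be chosen after $w_n$.

For free groups, statements of this type are due to Kapovich–Lustig [KL10] and Solie [Sol10] for very small trees, and to Cashen–Manning [CM15] for cyclic splittings. Guirardel and Levitt [GL19] treat simplicial trees with slender edge groups, by comparing them to a suitable acylindrical splitting. Their results cover groups which are hyperbolic relative to slender subgroups, groups with infinitely many ends, and several classes of groups with an acylindrical JSJ decomposition.

Theorem 1.1 requires no acylindricity and no finite presentation. Arc stabilizers may be infinitely generated, and actions may be unstable as in [Dun99], so that neither JSJ theory nor Rips theory is available. As far as we know, even the existence of one element which is hyperbolic in all small trees is new in this generality.

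The theorem comes from a much more precise estimate. Write $\|g\|_T$ for the translation length of $g$ in $T$, and $\lambda(T)$ for the drift of the random walk in $T$.

**Theorem 1.2** (Corollary 5.4). *Let $G$ be as above, and $\theta>0$. With probability going to 1 as $n\to\infty$, the inequalities*
$$(1-\theta)\,n\lambda(T)\le \|w_n\|_T\le(1+\theta)\,n\lambda(T)$$
*hold for all non-trivial $\mathbb R$-trees $T$ with small arc stabilizers. The numbers $\lambda(T)$ are positive.*

For surface groups, and for very small actions of free groups, such estimates come from the continuity of the intersection form on geodesic currents [Bon88, KL09]; see [Kap26] for a recent application. Our method does not use currents, and it also applies to Kleinian groups in any dimension.

**Theorem 1.3** (Corollary 5.5). *Let $G$ be finitely generated and not small, and fix $q\ge2$. The conclusion of Theorem 1.2 holds for the family of all discrete faithful actions of $G$ on $\mathbb H^q$. In particular, with probability going to 1, none of these actions makes $w_n$ parabolic.*

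When more is known about $G$, one may allow larger arc stabilizers. For instance, if $G$ is acylindrically hyperbolic, it is enough that they not be acylindrically hyperbolic (Corollary 5.6).

The other theme of [GL19] is that few automorphisms of a random subgroup should extend to $G$. This is proved there, in a stronger form, for groups which are hyperbolic relative to slender subgroups. We obtain the following statement, which applies for instance to all non-solvable generalized Baumslag–Solitar groups.

**Theorem 1.4** (Theorem 6.1). *Assume that $G$ is finitely generated, is not small, and acts non-trivially on an $\mathbb R$-tree with small arc stabilizers. Let $H$ be a random subgroup with $p$ generators. With probability going to 1, at most $2^pp!$ elements of $\mathrm{Out}(H)$ are induced by automorphisms of $G$.*

To prove Theorem 1.2, we cut $w_n$ into blocks of a fixed length. The usual law of large numbers controls the sum of the lengths of the blocks in all trees at once, so the problem is to bound cancellation between blocks. In a free group one would use the bounded cancellation lemma [Coo87, BFH97]. Our key result (Theorem 3.2) is an averaged substitute for that lemma.

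Its proof uses one auxiliary action on a hyperbolic space $S$, which may simply be one of the trees. The stabilizer of a typical point $x\in T$ is small, so it singles out one or two points of $S\cup\partial S$. Seen from a typical position of the walk, neither the past nor the future heads towards a prescribed point. A counting argument then shows that visits of the walk to $x$ mostly occur around a single time, when the walk passes closest to the points singled out by $x$. This is a form of mass transport, in the spirit of [Ada90]. To convert this count into an estimate on lengths, we use the amenability of $\mathrm{Isom}(\mathbb R)$, a familiar tool for systems of isometries [GLP94].

## 2 Notations and conventions

Throughout, $G$ is finitely generated, and $\mu$ is a finitely supported probability measure whose support generates $G$ as a semigroup. We set $\check\mu(g)=\mu(g^{-1})$ and $\Sigma=\operatorname{supp}\mu\cup\operatorname{supp}\check\mu$. A *random element* $w_n$ is a product of $n$ independent increments with law $\mu$. We fix $p\geq 1$. A *random subgroup* $H$ is generated by $p$ independent copies $w_{1,n},\dots,w_{p,n}$ of $w_n$.

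All actions on metric spaces are isometric. The *translation length* of $g$ in $X$ is $\|g\|_X=\lim_k d(x,g^kx)/k$. The Gromov product at $x$ is written $(\cdot,\cdot)_x$, and $|\gamma|$ is the length of a segment $\gamma$.

**Trees.** A *tree* is an $\mathbb R$-tree with an action of $G$; see [CM87] for the basic facts. It is *non-trivial* if $G$ has no fixed point. Some element is then hyperbolic, and the union of all axes is a separable invariant subtree, the *minimal subtree*. An *arc stabilizer* is the pointwise stabilizer of a non-degenerate segment. A tree is *small* if its arc stabilizers are small. It is *irreducible* if there are two hyperbolic elements whose axes have no common end.

**Lemma 2.1.** *If a non-trivial tree is not irreducible, then for all $a,b\in G$ the commutators $[a^2,b^2]$ and $[a^2,b^{-2}]$ fix a common arc.*

*Proof.* The group $G$ preserves an end or a pair of ends, so $a^2$ and $b^2$ fix a common end. Far enough along a ray going to this end, they both act as translations. ∎

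**The auxiliary space.** In Sections 3 and 4, and in Theorem 5.1 and its proof, we fix an action of $G$ on a separable geodesic Gromov hyperbolic space $S$, with base point $y$. We write $\bar S=S\cup\partial S$.

A subgroup of $G$ is *non-elementary* if it contains two loxodromic elements with disjoint fixed sets in $\partial S$. It is *elementary* otherwise. These words always refer to $S$, and **we assume that $G$ is non-elementary**.

A group is elementary as soon as its finitely generated subgroups are. By ping-pong, a non-elementary group contains a *Schottky pair*: two elements freely generating a group all of whose non-cyclic subgroups are non-elementary. In particular, small groups are elementary.

We extend the Gromov product to $\bar S$ in the usual way, and we choose $\delta$ so large that the following standard facts hold.

* **(H1)** $(\xi,\xi'')_x\ge\min\{(\xi,\xi')_x,(\xi',\xi'')_x\}-\delta$ for $x\in S$ and $\xi,\xi',\xi''\in\bar S$.
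* **(H2)** $(\xi,x')_x+(\xi,x)_{x'}\ge d(x,x')-\delta$ for $x,x'\in S$ and $\xi\in\bar S$.
* **(H3)** Every elementary subgroup preserves a non-empty set which either consists of at most two points of $\partial S$, or is a subset of $S$ of diameter at most $\delta$.

The last fact is Gromov's classification of actions [Gro87, §8.2], combined with the existence of quasi-centers for bounded sets [BH99, III.Γ.3.3].

**Admissible spaces.** We fix $q\ge 2$. A $G$-space $X$ is *admissible* if it is one of the following:

* a non-trivial tree whose arc stabilizers are elementary;
* the space $\mathbb H^q$, with a discrete faithful action of $G$.

Let $D_0(X)=\inf_{x\in X}\max_{s\in\Sigma}d(x,sx)$. We set $D(X)=2D_0(X)$ for a tree; this is positive because there is a hyperbolic element. We set $D(X)=2D_0(X)+1$ for $\mathbb H^q$. In both cases we choose a base point $o\in X$ with $d(o,so)\le D(X)$ for all $s\in\Sigma$. We often write $D$ for $D(X)$.

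Finally, we define
$$\lambda_M(X)=\frac1M\,\mathbb E\,d(o,w_Mo),\qquad \lambda(X)=\inf_{M\geq 1}\lambda_M(X).$$
The number $\lambda(X)$ is the *drift*. By the subadditive ergodic theorem, it is the almost sure limit of $d(x,w_nx)/n$, for any $x\in X$.

## 3 A cancellation theorem

There is no probability in this section. A *path* is a sequence $g_0,\dots,g_m$ in $G$ with $g_i^{-1}g_{i+1}\in\Sigma$. We write $y_i=g_iy\in S$.

**Definition 3.1** (Scattered path). Let $\varepsilon\in(0,1)$, and let $L\ge1$ be an integer. The path is *$(\varepsilon,L)$-scattered* if there exist $R\ge0$ and a set $I\subset\{L,\dots,m-L\}$ with $\#I\ge(1-\varepsilon)m$ such that:

* **(a)** for every $i\in I$, one has $(y_{i+L},y_j)_{y_i}>2R+3\delta$ for all $j\ge i+L$, and $(y_{i-L},y_j)_{y_i}>2R+3\delta$ for all $j\le i-L$;
* **(b)** for every $\xi\in\bar S$, there are at most $\varepsilon m$ indices $i\in I$ such that one of the two numbers $(\xi,g_i^{-1}y_{i\pm L})_y$ is larger than $R-\delta$.

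Condition (a) says that, at most times, the direction of the whole future in $S$ may be read from the next $L$ steps, and similarly for the past. Condition (b) says that these directions, once translated back to $y$, do not concentrate anywhere.

Given an integer $M\le m$, we let $J=\lceil m/M\rceil$ and $m_j=\min(jM,m)$. We cut the path into *blocks*
$$B_j=\{g_i\mid m_{j-1}\le i<m_j\},\qquad 1\le j\le J.$$
If $X$ is admissible, we consider the segments $\gamma_j=[g_{m_{j-1}}o,g_{m_j}o]$ and $\gamma=[g_0o,g_mo]$ in $X$.

**Theorem 3.2.** *Given $\eta>0$, there exists $\varepsilon>0$ with the following property. If $g_0,\dots,g_m$ is an $(\varepsilon,L)$-scattered path and $m\ge M\ge L/\varepsilon$, then in every admissible space $X$*
$$|\gamma|\ge\sum_{j=1}^J|\gamma_j|-\eta\, m\,D(X).$$

For the rest of this section we fix an $(\varepsilon,L)$-scattered path, and $M$ with $m\ge M\ge L/\varepsilon$. The value of $\varepsilon$ will be specified at the end of each of the two cases.

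### 3.1 Finite sets

**Lemma 3.3.** *Let $\mathcal O$ be a set on which $G$ acts with elementary stabilizers. For every finite $Z\subset\mathcal O$,*
$$\sum_j\#(B_jZ)-\#\bigcup_jB_jZ\le4\varepsilon m\,\#Z.$$

*Proof.* For one point $x$ in each orbit, choose a set $\Xi(x)\subset\bar S$ as in (H3), invariant under the stabilizer of $x$. Extend this choice to $\mathcal O$ by $\Xi(gx)=g\,\Xi(x)$.

Consider pairs $(i,z)$ with $0\le i<m$ and $z\in Z$. Say that $(i,z)$ is *good* if:

1. $i\in I$;
2. the residue of $i$ modulo $M$ is less than $M-L$;
3. $(\xi,g_i^{-1}y_{i\pm L})_y\le R$ for both signs and all $\xi\in\Xi(z)$.

For a given $z$, each of the first two conditions excludes at most $\varepsilon m$ indices. The third excludes at most $2\varepsilon m$ more. To see this, apply (b) to each point of $\Xi(z)$ if $\Xi(z)\subset\partial S$, and to any one of its points otherwise. So at most $4\varepsilon m\,\#Z$ pairs are bad.

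We claim that, if $(i,z)$ and $(i',z')$ are good and $g_iz=g_{i'}z'$, then the indices $i,i'$ belong to the same block. Suppose not, with $i<i'$. Then $i'>i+L$ by the second condition. Let $x=g_iz$, and pick $\xi\in\Xi(x)$. Since $g_i^{-1}\xi\in\Xi(z)$, we have $(\xi,y_{i+L})_{y_i}\le R$. By (a) and (H1), this forces
$$(\xi,y_{i'})_{y_i}\le R+\delta .$$
Arguing backwards from $i'$, we get $(\xi,y_i)_{y_{i'}}\le R+\delta$. By (H2), it follows that $d(y_i,y_{i'})\le2R+3\delta$. This contradicts (a), because $d(y_i,y_{i'})\ge(y_{i+L},y_{i'})_{y_i}$.

By the claim, a point which belongs to $t$ of the sets $B_jZ$ is equal to $g_iz$ for at least $t-1$ bad pairs $(i,z)$. Summing over all points proves the lemma. ∎

### 3.2 Trees

*Proof of Theorem 3.2 when $X$ is a tree.* We write $\operatorname{vol}$ for the length measure. Let $K$ be the finite subtree $\bigcup_{s\in\Sigma}[o,so]$, so that $0<\operatorname{vol}K\le D\,\#\Sigma$. We first show that
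$$V:=\sum_j\operatorname{vol}(B_jK)-\operatorname{vol}\Big(\bigcup_jB_jK\Big)\le4\varepsilon m\operatorname{vol}K.\tag{1}$$

All but countably many points of $K$ have an elementary stabilizer. Indeed, the fixed set of any $g\in G$ meets $K$ in a closed subtree (possibly empty), whose frontier in $K$ is finite. If $z\in K$ lies in none of these frontiers, each element fixing $z$ fixes a neighborhood of $z$ in $K$. Every finitely generated subgroup of the stabilizer of $z$ then fixes an arc, hence is elementary.

Let $K'$ be a finite subtree containing $K$ and all the $g_iK$. Remove a finite set from $K'$ so as to get a finite union of disjoint open segments. Let $\iota$ be an injective map from this union to $\mathbb R$ which is isometric on each segment.

In the coordinate $\iota$, each map $g_i:K\to K'$ is a piecewise isometry of $\mathbb R$ with finitely many pieces. So there are a finite set $F\subset K$ and a finite symmetric set $E\subset\mathrm{Isom}(\mathbb R)$, containing the identity, with the following property: for all $i$ and all $z\in K\setminus F$, the map $\iota$ is defined at $z$ and $g_iz$, and
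$$\iota(g_iz)\in E\,\iota(z).$$
The group $\Lambda=\langle E\rangle$ is virtually abelian, hence amenable. Given $\beta>0$, we choose a non-empty finite set $\Phi\subset\Lambda$ with $\#(E^2\Phi)\le(1+\beta)\#\Phi$.

Let $Y\subset K'$ be the countable set consisting of $F$, the sets $g_iF$, and the points of $K$ whose stabilizer is non-elementary. Say that $t\in\mathbb R$ is *generic* if its stabilizer in $\Lambda$ is trivial and $\Lambda t$ does not meet $\iota(Y)$. All but countably many $t$ are generic.

For a Borel set $U\subset K'$ and a finite set $\Psi\subset\Lambda$, define
$$U(\Psi,t)=\{x\in U\mid\iota(x)\in\Psi t\}.$$
When $t$ is generic, the cardinality of this set is $\sum_{\psi\in\Psi}\mathbf 1_{\iota(U)}(\psi t)$. Therefore
$$\int_{\mathbb R}\#U(\Psi,t)\,dt=\#\Psi\cdot\operatorname{vol}U.$$

Fix a generic $t$, and let $Z=K(E\Phi,t)$. This is a finite set of points with elementary stabilizers. By the choice of $E$,
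$$(B_jK)(\Phi,t)\subset B_jZ\subset(B_jK)(E^2\Phi,t).$$
We apply Lemma 3.3 with $\mathcal O=GZ$, use these inclusions, and integrate over $t$. This gives
$$\#\Phi\sum_j\operatorname{vol}(B_jK)-\#(E^2\Phi)\operatorname{vol}\Big(\bigcup_jB_jK\Big)\le4\varepsilon m\,\#(E\Phi)\operatorname{vol}K.$$
Dividing by $\#\Phi$ and letting $\beta$ go to 0 proves (1).

Since $[g_io,g_{i+1}o]\subset g_iK$ and $X$ is a tree, we have $\gamma_j\subset B_jK$. Let $N(x)$ be the number of indices $j$ with $x\in\gamma_j$. Then $\int(N-1)_+\le V$. The concatenation of the $\gamma_j$ has the same endpoints as $\gamma$, so all but finitely many points with $N(x)=1$ lie on $\gamma$. As $N\le2(N-1)$ when $N\ge2$, we get
$$\sum_j|\gamma_j|=\int N\le|\gamma|+2V\le|\gamma|+8\varepsilon mD\,\#\Sigma .$$
It suffices to take $\varepsilon\le\eta/(8\,\#\Sigma)$. ∎

### 3.3 Hyperbolic space

This subsection is not needed for the results about trees. We use a classical area estimate, whose proof we give afterwards.

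**Lemma 3.4.** *Consider a geodesic polygon in $\mathbb H^q$ with $N$ sides. The set of points of the polygon which are at distance more than $\rho$ from all sides but their own has length at most $2\pi N/\rho$.*

*Proof of Theorem 3.2 when $X=\mathbb H^q$.* Fix numbers $\Delta\ge8$ and $r\ge4\Delta$, to be chosen below. Now $\operatorname{vol}$ is the Riemannian volume, and $v$ is the volume of a unit ball. Let $K$ be the closed $r$-neighborhood of $\bigcup_{s\in\Sigma}[o,so]$. Since $D\ge1$, we have $\operatorname{vol}K\le CD$, where $C$ depends only on $r$, $q$ and $\#\Sigma$.

The action is properly discontinuous, and free outside a null set. Apply Lemma 3.3 to the finite set $Z=K\cap Gx$, and integrate over $x$ in a fundamental domain. This proves (1) in the present setting, so $V\le4\varepsilon mCD$.

Let $c_j$ be the broken geodesic through the points $g_io$, for $m_{j-1}\le i\le m_j$. Its $r$-neighborhood is contained in $B_jK$. Say that a point of $\gamma_j$ is *remote* if its distance to $c_j$ is more than $r/4$. By Lemma 3.4, applied to the polygons $c_j\cup\gamma_j$, the total length of the remote parts of the $\gamma_j$ is at most $16\pi m/r$.

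On each $\gamma_j$, mark at least $|\gamma_j|/\Delta$ points spaced $\Delta$ apart. We discard marked points $x\in\gamma_j$ in four successive steps.

1. Discard $x$ if $d(x,c_j)>r/2$. The interval of radius 1 around $x$ in $\gamma_j$ is then remote, so at most $8\pi m/r$ points are discarded.

2. Discard $x$ if $d(x,c_k)\le r/2+\Delta$ for some $k\ne j$. The unit ball around $x$ then lies in $B_jK\cap B_kK$. For a given $j$ these balls are disjoint, so at most $2V/v$ points are discarded. Any two of the remaining points are at least $\Delta$ apart.

3. Discard $x$ if it is within distance 2 of a point $x'\in\gamma_k$ with $k\ne j$. Then $d(x',c_k)>r/2$, so the interval of radius 1 around $x'$ in $\gamma_k$ is remote. These intervals are disjoint because $\Delta>6$, so at most $8\pi m/r$ points are discarded.

4. Discard $x$ if $d(x,\gamma)>2$. The interval of radius 1 around $x$ in $\gamma_j$ is then at distance more than 1 from the other sides of the polygon $\gamma_1\cup\dots\cup\gamma_J\cup\gamma$. By Lemma 3.4, at most $\pi(J+1)$ points are discarded.

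The surviving points are $\Delta$-separated and within distance 2 of $\gamma$, so there are at most $1+|\gamma|/(\Delta-4)$ of them. Altogether,
$$\Big(1-\frac4\Delta\Big)\sum_j|\gamma_j|\le|\gamma|+\Delta\Big(\frac{16\pi m}r+\frac{2V}v+\pi(J+1)+1\Big).$$
We have $\sum_j|\gamma_j|\le mD$ and $J\le2m/M\le2\varepsilon m$. Hence
$$\sum_j|\gamma_j|-|\gamma|\le mD\Big(\frac4\Delta+\frac{16\pi\Delta}r+\frac{8\varepsilon\Delta C}v+16\varepsilon\Delta\Big).$$
We make the last factor less than $\eta$ by choosing first $\Delta$, then $r$, then $\varepsilon$. ∎

*Proof of Lemma 3.4.* We may assume $N\ge3$. Cone the polygon from one vertex, obtaining $N-2$ totally geodesic triangles. By a perturbation and Fatou's lemma, we may assume that none of them is degenerate. Glue them abstractly along the diagonals. The result is a hyperbolic disc with polygonal boundary and area at most $\pi N$. It is CAT(0), and it has a 1-Lipschitz map to $\mathbb H^q$.

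From each point of the set under consideration, draw the inward perpendicular of length $\rho/2$. It cannot reach another side, because of the distance assumption. It cannot return to its own side, by uniqueness of geodesics. Perpendiculars from different sides are disjoint by the distance assumption. Perpendiculars from the same side are disjoint because no triangle has two right angles. So the area which they sweep out is at least $\rho/2$ times the length of the set. ∎

## 4 Random walks (after Maher–Tiozzo [MT18])

We use the following result.

**Theorem 4.1** ([MT18, Theorems 1.1 and 1.2]). *Let $G$ act on a separable geodesic hyperbolic space, and suppose that two loxodromic elements have disjoint fixed sets at infinity. Let $\mu$ be as in Section 2. The image of the random walk converges almost surely to a point of the boundary, the law of this point has no atom, and the drift is positive.*

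We call the $2p$ symbols $w_{1,n}^{\pm1},\dots,w_{p,n}^{\pm1}$ *letters*. Each letter comes with a spelling of length $n$ over $\Sigma$, given by the increments of the walk. A pair of letters $(u,v)$ is *reduced* if $v$ is not the symbol $u^{-1}$; we allow $u=v$. Spelling $u$ and then $v$ defines a path $1=g_0,\dots,g_{2n}=uv$, the *path of $(u,v)$*.

**Proposition 4.2.** *Given $\varepsilon,\eta\in(0,1)$, there exists $L$ such that, for $n$ large, the paths of all reduced pairs are $(\varepsilon,L)$-scattered with probability at least $1-\eta$.*

*Proof.* The number of pairs is fixed, so it suffices to treat one of them. By a *walk* we mean a random walk starting at 1, with increments of law $\mu$ or $\check\mu$. Theorem 4.1 has two consequences.

* **(W1)** If $(a_i)$ and $(b_i)$ are independent walks, then $\sup_i(a_iy,b_iy)_y$ is almost surely finite, since their limit points are almost surely distinct.
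* **(W2)** If $(a_i)$ is a walk, then $\inf_{j\ge N}(a_Ny,a_jy)_y$ goes to infinity almost surely as $N\to\infty$.

*Condition (b).* Choose $R$ such that the supremum in (W1) exceeds $R-2\delta$ with probability at most $(\varepsilon/4)^2$. If $(\xi,a_Ly)_y$ and $(\xi,b_Ly)_y$ both exceed $R-\delta$, then $(a_Ly,b_Ly)_y>R-2\delta$ by (H1). Taking for $(b_i)$ an independent copy of $(a_i)$, we get
$$\mathbb P\big((\xi,a_Ly)_y>R-\delta\big)\le\varepsilon/4\qquad\text{for all }\xi\in\bar S\text{ and all }L.$$

Fix any $L$. Along each half of the path, and for each sign, the empirical distribution of the elements $g_i^{-1}g_{i\pm L}$ converges in probability to $\mu^{*L}$ or $\check\mu^{*L}$. This is the law of large numbers, applied to each residue class of $i$ modulo $L$. These measures live on a fixed finite set, so the convergence is in total variation. With probability going to 1, condition (b) therefore holds for all $\xi$ at once, whatever $I$ is.

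*The junction.* Let $\beta=\varepsilon\eta/100$. We show that there is a number $Q$ such that, for $n$ large, with probability at least $1-3\beta$,
$$(y_i,y_j)_{y_n}\le Q\qquad\text{for all }i\le n\le j.\tag{2}$$

The sequences $a_i=g_n^{-1}g_{n-i}$ and $b_i=g_n^{-1}g_{n+i}$ are walks of length $n$. Their first $\lfloor n/2\rfloor$ steps are independent of each other, even if $u=v$. Using (W1), choose $Q_0$ such that, for each $N\le n/2$, one has $(a_Ny,b_Ny)_y\le Q_0$ with probability at least $1-\beta$. Using (W2), choose $N$ such that, with probability at least $1-2\beta$, the numbers $(a_Ny,a_iy)_y$ and $(b_Ny,b_iy)_y$ exceed $Q_0+2\delta$ for all $i\ge N$. Neither $Q_0$ nor $N$ depends on $n$.

When these events occur, two applications of (H1) give $(a_iy,b_jy)_y\le Q_0+2\delta$ for $i,j\ge N$. If $i$ or $j$ is less than $N$, this product is at most $N\max_{s\in\Sigma}d(y,sy)$. This proves (2).

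*Condition (a).* Using (W2), choose $L$ such that a walk satisfies
$$\inf_{j\ge L}(a_Ly,a_jy)_y>2R+4\delta$$
with probability at least $1-\beta$. Let $I$ be the set of indices in $\{L,\dots,2n-L\}$ which satisfy (a). Take $n$ large, and consider an index $i$ at distance at least $\sqrt n$ from $0$, $n$ and $2n$.

If $i>n$, the forward half of (a) holds at $i$ with probability at least $1-\beta$. Suppose $i<n$. With probability at least $1-\beta$, we have $(y_{i+L},y_j)_{y_i}>2R+4\delta$ for $i+L\le j\le n$. For $j>n$, inequality (2) gives
$$(y_n,y_j)_{y_i}=d(y_i,y_n)-(y_i,y_j)_{y_n}\ge d(y_i,y_n)-Q .$$
Since $n-i\ge\sqrt n$, the right-hand side exceeds $2R+4\delta$ with probability at least $1-\beta$. When all these events occur, (H1) yields $(y_{i+L},y_j)_{y_i}>2R+3\delta$ for all $j>n$.

The forward half of (a) thus fails at $i$ with probability at most $5\beta$. The same holds for the backward half, by considering the pair $(v^{-1},u^{-1})$. The expected number of indices outside $I$ is therefore at most $(10\beta+o(1))2n$. By Markov's inequality, $\#I\ge(1-\varepsilon)2n$ with probability at least $1-\eta/10-o(1)$. ∎

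## 5 Translation lengths of random elements

When $H$ is freely generated by $w_{1,n},\dots,w_{p,n}$, we write $\|h\|_H$ for the cyclically reduced length of $h\in H$ in this basis.

**Theorem 5.1.** *Assume that $G$ has a non-elementary action on a separable geodesic hyperbolic space $S$, and let $\theta>0$. With probability going to 1 as $n\to\infty$, the random subgroup $H$ is freely generated by the $w_{a,n}$, and*
$$(1-\theta)\,n\lambda(X)\,\|h\|_H\le\|h\|_X\le(1+\theta)\,n\lambda(X)\,\|h\|_H$$
*for every $h\in H$ and every admissible space $X$. Moreover, $\lambda(X)>0$ for every admissible $X$.*

We first prove an estimate whose error term involves $D(X)$. We then compare $D(X)$ with the drift.

**Lemma 5.2.** *Let $0<\eta<1/2$.*

1. *There exists $M$ such that $\lambda_M(X)\le\lambda(X)+5\eta D(X)$ for every admissible $X$.*
2. *For $n$ large, the following holds with probability at least $1-\eta$. For every admissible $X$ and every reduced pair $(u,v)$,*
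$$|d(o,uo)-n\lambda(X)|\le6\eta nD(X),\qquad(u^{-1}o,vo)_o\le3\eta nD(X).$$

*Proof.* Let $\varepsilon$ be given by Theorem 3.2. Let $L$ be given by Proposition 4.2, applied to $\varepsilon$ and $\eta/2$. Fix $M\ge L/\varepsilon$.

Cut the path of $(u,v)$ into blocks. With at most two exceptions, $|\gamma_j|$ is equal to $d(o,go)$, where $g$ is a product of $M$ consecutive increments of one of the walks. In each half of the path these products are independent, so their empirical distribution converges in probability to the finitely supported measure $\mu^{*M}$. Moreover $|\gamma_j|\le MD$ for all $j$. With probability going to 1, we therefore have, for all $X$ at once,
$$\sum_j|\gamma_j|\ge2n(\lambda_M(X)-\eta D).$$
The same reasoning for a single letter, together with the triangle inequality, gives
$$d(o,uo)\le n(\lambda_M(X)+\eta D).\tag{3}$$

We now apply Proposition 4.2 and Theorem 3.2. For $n$ large, with probability at least $1-\eta$, all admissible spaces and all reduced pairs satisfy both (3) and
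$$d(o,uvo)\ge2n(\lambda_M(X)-2\eta D).\tag{4}$$
Inequalities (3) and (4) imply the bound on $(u^{-1}o,vo)_o$. They also imply
$$d(o,uo)\ge d(o,uvo)-d(o,vo)\ge n(\lambda_M(X)-5\eta D).\tag{5}$$

For a fixed $X$, the ratio $d(o,uo)/n$ converges in probability to $\lambda(X)$. Since (5) holds with probability more than $1/2$ for all large $n$, the first assertion follows. The estimate on $d(o,uo)$ then comes from (3), (5), and $\lambda(X)\le\lambda_M(X)$. ∎

Lower bounds like the next one have been obtained by Fujiwara and Tanaka [FT26] for weakly acylindrical actions and for discrete actions. We deduce ours from Lemma 5.2 by the usual compactness argument [CM87, Bes88, Pau88].

**Proposition 5.3.** *There exists $c>0$ such that $\lambda(X)\ge c\,D(X)$ for every admissible $X$.*

*Proof.* Suppose that $\lambda(X_k)/D(X_k)\to0$. We may assume that the $X_k$ are all trees, or all copies of $\mathbb H^q$.

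In the second case, we claim that $D(X_k)\to\infty$. Some convolution power of $\mu$ charges the identity and two elements generating $\mathbb F_2$. By Kesten's criterion [Kes59], it has norm less than 1 on $\ell^2(G)$. Hence $\sup_g\mu^{*n}(g)=O(e^{-\kappa n})$ for some $\kappa>0$. For a discrete faithful action, the number of elements $g$ with $d(o,go)\le t$ is $O(e^{(q-1)t})$. It follows that $\lambda(X_k)\ge\kappa/(q-1)$, which proves the claim.

In both cases, we divide the metric of $X_k$ by $D(X_k)$ and take an ultralimit of the pointed spaces. The result is a pointed tree $T$. It is non-trivial, because each of its points is moved at least $1/2$ by some element of $\Sigma$.

Arc stabilizers of $T$ are elementary. For limits of discrete faithful actions on $\mathbb H^q$ they are in fact small, by the theorem of Bestvina and Paulin [Bes88, Pau88], a consequence of the Margulis lemma. For limits of trees, suppose that a Schottky pair $a,b$ fixes an arc of $T$. This arc is a limit of arcs $A_k\subset X_k$ whose endpoints are moved by $o(|A_k|)$ under $a$ and $b$. Outside an $o(|A_k|)$-neighborhood of the endpoints, $a^{\pm1}$ and $b^{\pm1}$ act on $A_k$ as translations of amplitude $o(|A_k|)$. For some $k$, the non-elementary group $\langle[a,b],[a,b^{-1}]\rangle$ therefore fixes the middle third of $A_k$. This contradicts the admissibility of $X_k$.

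By Lemma 2.1, applied to a Schottky pair of $G$, the tree $T$ is irreducible. Theorem 4.1, applied to its minimal subtree, gives $\lambda(T)>0$.

On the other hand, let $0<\eta<1/2$, and take $M$ as in Lemma 5.2(1). Since $\mu^{*M}$ has finite support, we get, along the ultrafilter,
$$\lambda(T)\le\lambda_M(T)=\lim_k\frac{\lambda_M(X_k)}{D(X_k)}\le5\eta .$$
As $\eta$ is arbitrary, this is a contradiction. ∎

*Proof of Theorem 5.1.* Positivity of the drift follows from Proposition 5.3. We may assume $\theta<1$. Fix $\eta<1/2$ with $12\eta<\theta c$, and suppose that the conclusion of Lemma 5.2(2) holds.

Let $X$ be admissible. It satisfies (H1) with a constant $\delta_X$, which is 0 for a tree and universal for $\mathbb H^q$. Since $D\geq 1$ in the latter case, we have $2\delta_X\le\eta nD$ for $n$ large, independently of $X$. Set $P=3\eta nD+\delta_X$. Every letter $u$ satisfies
$$d(o,uo)-2P\ge n(\lambda(X)-12\eta D)\geq(1-\theta)\,n\lambda(X)>0.$$

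Let $u_1\cdots u_t$ be a reduced word in the letters, and let $x_i=u_1\cdots u_io$. We check by induction that $(x_0,x_{i+1})_{x_i}\le P$. This is clear for $i=0$. The inequality at $i-1$ gives
$$(x_0,x_{i-1})_{x_i}\ge d(x_{i-1},x_i)-P>P .$$
Since $(x_{i-1},x_{i+1})_{x_i}\le P-\delta_X$, hyperbolicity yields the inequality at $i$. Therefore
$$d(x_0,x_t)\ge\sum_{i=1}^t\big(d(o,u_io)-2P\big)\ge(1-\theta)\,n\lambda(X)\,t .$$
The triangle inequality gives $d(x_0,x_t)\le(1+\theta)\,n\lambda(X)\,t$. Applying these bounds to the powers of a cyclically reduced word gives the estimate on translation lengths.

Freeness of $H$ follows from the same induction in $S$. Indeed, the products $(u^{-1}y,vy)_y$ are bounded in probability by (2), while $d(y,uy)$ goes to infinity in probability.

The conclusion thus holds with probability at least $1-\eta-o(1)$, and $\eta$ may be taken arbitrarily small. ∎

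We now choose $S$ in various ways.

**Corollary 5.4.** *Assume that $G$ is not small, and let $\theta>0$. With probability going to 1 as $n\to\infty$, a random subgroup $H$ acts freely on every non-trivial small tree $T$, and the estimate of Theorem 5.1 holds in all these trees, with $\lambda(T)>0$.*

*Proof.* There is nothing to prove unless some non-trivial small tree $T_0$ exists. Lemma 2.1, applied to a basis of a free subgroup of rank 2, shows that $T_0$ is irreducible. Let $S$ be its minimal subtree. Small groups are elementary, so every non-trivial small tree is admissible. Apply Theorem 5.1, assuming as we may that $\theta<1$. ∎

This contains Theorems 1.1 and 1.2. Note that the Bass–Serre tree of a splitting over small groups is small.

**Corollary 5.5.** *Assume that $G$ is not small, and fix $q\ge2$ and $\theta>0$. With probability going to 1 as $n\to\infty$, the estimate of Theorem 5.1 holds for all discrete faithful actions of $G$ on $\mathbb H^q$, with positive drift.*

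*Proof.* If there is such an action, take it as $S$. It is non-elementary, because elementary discrete groups are virtually abelian. ∎

**Corollary 5.6.** *Assume that $G$ is acylindrically hyperbolic. With probability going to 1 as $n\to\infty$, a random subgroup acts freely on every non-trivial tree whose arc stabilizers are not acylindrically hyperbolic.*

*Proof.* By [Osi16, Theorem 1.2], the group $G$ has a hyperbolic Cayley graph, with respect to a possibly infinite generating set, on which the action is acylindrical and non-elementary. Take this graph as $S$. Non-elementary subgroups are then acylindrically hyperbolic, so Theorem 5.1 applies. ∎

**Remark 5.7.** If $G$ is a non-elementary relatively hyperbolic group, one may take for $S$ the coned-off Cayley graph. Arc stabilizers are then allowed to be small or parabolic, with no assumption on the parabolic groups.

## 6 Automorphisms

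Theorem 5.1 says that, up to scaling, all small trees induce nearly the same length function on $H$. This leaves little room for automorphisms.

**Theorem 6.1.** *Assume that $G$ is not small and has a non-trivial small tree $T$. Let $H$ be a random subgroup. With probability going to 1 as $n\to\infty$, every $\alpha\in\mathrm{Aut}(G)$ with $\alpha(H)=H$ permutes the elements $w_{a,n}^{\pm1}$, up to a single conjugation by an element of $H$.*

*Proof.* Suppose that the conclusion of Corollary 5.4 holds with $\theta=1/20$. Let $T'$ be the small tree obtained by precomposing the action on $T$ with $\alpha$. Then $\|\alpha(h)\|_T=\|h\|_{T'}$. Applying the estimate to $T$ and $T'$ gives, for every non-trivial $h\in H$,
$$\frac{19}{21}\,\frac{\lambda(T')}{\lambda(T)}\le\frac{\|\alpha(h)\|_H}{\|h\|_H}\le\frac{21}{19}\,\frac{\lambda(T')}{\lambda(T)} .$$
The middle ratio is at most 1 for $h=\alpha^{-1}(w_{1,n})$. It is therefore at most $(21/19)^2<3/2$ for all $h$.

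In the Cayley tree of $H$, each $\alpha(w_{a,n})$ thus has translation length 1, and the product of any two of them has translation length at most 2. Their axes must meet pairwise, so they have a common vertex $h_0\in H$. Each element $h_0^{-1}\alpha(w_{a,n})h_0$ then has length 1, as required. ∎

**Remark 6.2.** For the relatively hyperbolic groups of [GL19], conjugations by elements of $H$ have finite index among all automorphisms preserving $H$. This cannot hold in the generality of Theorem 6.1. If $G=\mathbb F_k\times\mathbb Z$ with $k>p$, infinitely many homomorphisms $\varphi:\mathbb F_k\to\mathbb Z$ vanish on the projection of $H$. The automorphisms $(g,t)\mapsto(g,t+\varphi(g))$ then fix $H$ pointwise and are distinct in $\mathrm{Out}(G)$.

## References

[Ada90] S. Adams. Trees and amenable equivalence relations. *Ergodic Theory Dynam. Systems* 10 (1990), 1–14.

[Bes88] M. Bestvina. Degenerations of the hyperbolic space. *Duke Math. J.* 56 (1988), 143–161.

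[BFH97] M. Bestvina, M. Feighn, M. Handel. Laminations, trees, and irreducible automorphisms of free groups. *Geom. Funct. Anal.* 7 (1997), 215–244.

[BH99] M. Bridson, A. Haefliger. *Metric spaces of non-positive curvature.* Springer, 1999.

[Bon88] F. Bonahon. The geometry of Teichmüller space via geodesic currents. *Invent. Math.* 92 (1988), 139–162.

[CM87] M. Culler, J. Morgan. Group actions on $\mathbb R$-trees. *Proc. London Math. Soc.* 55 (1987), 571–604.

[CM15] C. Cashen, J. Manning. Virtual geometricity is rare. *LMS J. Comput. Math.* 18 (2015), 444–455.

[Coo87] D. Cooper. Automorphisms of free groups have finitely generated fixed point sets. *J. Algebra* 111 (1987), 453–456.

[Dun99] M. Dunwoody. A small unstable action on a tree. *Math. Res. Lett.* 6 (1999), 697–710.

[FT26] K. Fujiwara, R. Tanaka. Drift and joint minimal displacement for groups acting on hyperbolic spaces. arXiv:2610.19787.

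[GL19] V. Guirardel, G. Levitt. Random subgroups, automorphisms, splittings. arXiv:1906.09654.

[GLP94] D. Gaboriau, G. Levitt, F. Paulin. Pseudogroups of isometries of $\mathbb R$ and Rips' theorem on free actions on $\mathbb R$-trees. *Israel J. Math.* 87 (1994), 403–428.

[Gro87] M. Gromov. Hyperbolic groups. In *Essays in group theory*, 75–263. Springer, 1987.

[Kap26] I. Kapovich. Small cancellation stability and isomorphism rigidity for generic finitely presented groups. arXiv:2608.17238.

[Kes59] H. Kesten. Symmetric random walks on groups. *Trans. Amer. Math. Soc.* 92 (1959), 336–354.

[KL09] I. Kapovich, M. Lustig. Geometric intersection number and analogues of the curve complex for free groups. *Geom. Topol.* 13 (2009), 1805–1833.

[KL10] I. Kapovich, M. Lustig. Intersection form, laminations and currents on free groups. *Geom. Funct. Anal.* 19 (2010), 1426–1467.

[MT18] J. Maher, G. Tiozzo. Random walks on weakly hyperbolic groups. *J. Reine Angew. Math.* 742 (2018), 187–239.

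[Osi16] D. Osin. Acylindrically hyperbolic groups. *Trans. Amer. Math. Soc.* 368 (2016), 851–888.

[Pau88] F. Paulin. Topologie de Gromov équivariante, structures hyperboliques et arbres réels. *Invent. Math.* 94 (1988), 53–80.

[Sol10] B. Solie. Genericity of filling elements. arXiv:1007.4022.
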